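# Local certification of perfect matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A locally checkable proof convinces the vertices of a network of a global property by means of short certificates, which each vertex inspects only within constant distance. The existence of a perfect matching has an obvious such proof, with $O(\log\Delta)$ bits per vertex in graphs of maximum degree $\Delta$. This was known to be optimal for anonymous verifiers of radius one. We determine the dependence on $\Delta$ in the standard model: $\Omega(\log\Delta)$ bits are needed even with unique identifiers, at every constant radius, and with a constant that does not depend on the radius. We also show that the obvious proof is exponentially too long on dense graphs: on all $n$-vertex graphs, $O(\log\log n)$ bits per vertex suffice.

## 1 Introduction

Many global properties of a network can be checked locally once every vertex holds a little extra information. This idea, which comes from self-stabilization, was formalized by Korman, Kutten and Peleg [13] as *proof labeling schemes*, and by Göös and Suomela [12] as *locally checkable proofs*. In the latter model, which we use, every vertex has a unique identifier and sees everything within a constant distance. The main problem of the area is to find the optimal certificate size of natural properties; see [10] for a survey. For instance, bipartiteness needs one bit, while non-bipartiteness needs $\Theta(\log n)$ bits.

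Matchings were among the first examples. Göös and Suomela used König's theorem to certify, with constantly many bits, that a *given* matching in a bipartite graph is maximum. Certifying that a perfect matching *exists* is a different task, because the certificates must somehow convey the matching. Pointing to the mate of every vertex costs $O(\log\Delta)$ bits. Bousquet, Feuilloley and Zeitoun [3] proved that this is optimal for anonymous verifiers of radius one.

Their theorem leaves the standard model open, and there are good reasons to expect savings there. A verifier of larger radius can read the certificates of many vertices, and for many properties this is known to shorten certificates [3, 11]. To our knowledge, neither a superconstant lower bound nor an $o(\log n)$ upper bound was known for perfect matchings.

**Sampling a dual solution.** Our upper bound never writes down most of the pointers. We make one perfect matching optimal by the isolation lemma [16], and view Edmonds' dual solution [8] as a placement of the vertices in a tree. The position of a vertex is too long for a certificate, so we publish it only for a sparse random sample, spreading each record over nearby vertices as in [11]. An intersection of balls in a tree is determined by two of them. Hence the sampling argument of Clarkson [5], and a peeling argument in the spirit of Matoušek [14], narrow the mate of most vertices down to polylogarithmically many neighbors.

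**Hiding a matching at a random scale.** For the lower bound we hide a unique perfect matching among random decoy edges that all point backwards in some order. Random back edges, and counting over all certificate assignments, go back to Ajtai and Fagin [1]. Our decoys have a different length at different vertices. A martingale argument, similar to one of Drucker [7], shows that local information cannot tell left from right at most of these lengths. We then fool the verifier by crossing two edges, as in [3], and remove identifiers by a Ramsey argument, as in [17].

**Our contributions.** Theorem 6 shows that the optimal certificate size in terms of the degree is $\Theta(\log\Delta)$ at every constant radius. Theorem 5 shows that $5\log\log n+O(1)$ bits always suffice, also in non-bipartite graphs. Doubly logarithmic bounds have previously appeared for other properties in anonymous networks [4, 15]. In terms of $n$ alone our bounds do not meet: the lower bound gives only $\Omega(\log\log\log\log n)$.

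**Organization.** Section 2 fixes the model and recalls the tools. Section 3 states the results and derives them from three propositions, which are proved in Sections 4–6. We conclude in Section 7. The lemma marked $(\star)$ is proved in the appendix.

## 2 Preliminaries

**Basic notation.** Logarithms are binary, $[k]=\{1,\dots,k\}$, and $(f)_s=f(f-1)\cdots(f-s+1)$. We use the Chernoff bound $\Pr[Y\ge y]\le 2^{-y}$, valid when $Y$ is a sum of independent $0/1$ variables and $y\ge 6\,\mathbb E Y$.

### 2.1 Local certification

Networks are finite connected simple graphs. The vertices of an $n$-vertex network have distinct identifiers in $[n^\kappa]$, for a constant $\kappa$. A *certificate* is a binary string given to a vertex. The *$r$-view* of $v$ is the subgraph induced by the vertices at distance at most $r$ from $v$, rooted at $v$, with identifiers and certificates. A *verifier of radius $r$* is an arbitrary function that accepts or rejects each $r$-view.

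A verifier *certifies perfect matchings with $b$ bits* on a class of networks if, within this class:

- every network with a perfect matching has certificates of length at most $b$ that make all vertices accept;
- in every other network, whatever the certificates, some vertex rejects.

The $O(\log\Delta)$ bound holds at radius one [3]. Contract the matching, color the resulting graph properly with $2\Delta-1$ colors, and let each vertex check that exactly one neighbor has its color.

### 2.2 Matchings

**Theorem 1** ([16]). *Let $G$ have $e$ edges and a perfect matching. If edge weights are chosen independently and uniformly from $[W]$, where $W\ge 2e$, then with probability at least $1/2$ the perfect matching of maximum weight is unique.*

**Theorem 2** ([8, 6]). *Let $w$ be an integer weighting of the edges of $G$. There are a laminar family $\mathcal B$ of odd vertex sets of size at least $3$, integers $z_B>0$ for $B\in\mathcal B$, and integers $y_v\ge0$, such that*
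$$y_u+y_v+\sum_{B\supseteq\{u,v\}}z_B\ \ge\ w_{uv}\qquad\text{for every edge }uv,$$
*and $\sum_v y_v+\sum_B z_B(|B|-1)/2$ is the maximum weight of a matching.*

By complementary slackness, equality holds on the edges of every matching of maximum weight.

### 2.3 Types and boxes

In a multigraph with vertex labels $\tau_0$, let $\tau_{j+1}(u)$ consist of $\tau_j(u)$ and the multiset of values of $\tau_j$ on the neighbors of $u$. The following standard facts follow by induction (cf. [2]).

**Lemma 3.**

1. *The value $\tau_j(u)$ determines the labeled tree of non-backtracking walks of length at most $j$ from $u$.*
2. *Suppose the edges are changed so that every vertex keeps the multiset of old values of $\tau_j$ on its neighbors. Then $\tau_0,\dots,\tau_{j+1}$ are unchanged.*

We also need Erdős's box theorem [9] with an explicit bound.

**Lemma 4** $(\star)$. *If $[q]^k$ is partitioned into at most $P$ classes and $q\ge kh^2P^{h^k}$, then some class contains a product of $k$ sets of size $h$.*

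## 3 Main results

**Theorem 5.** *There is a verifier of radius $12$ that certifies perfect matchings with $5\log\log n+O(1)$ bits on all $n$-vertex networks.*

**Theorem 6.** *Let $r\ge1$ and $\Delta\ge2$, and let $n\ge 2^{2^{2^{\Delta^{Cr}}}}$ be even, where $C$ is an absolute constant. Every verifier of radius $r$ that certifies perfect matchings on bipartite networks with identifier set $[n]$ and maximum degree at most $\Delta$ uses more than $\frac1{30}\log\Delta-4$ bits.*

The verifier in Theorem 6 may depend on $n$ and $\Delta$. Taking $\Delta$ to be a small power of $\log\log\log n$ gives the lower bound in terms of $n$ stated in the introduction.

We now outline the proofs. A *metric tree* is a finite tree with positive edge lengths, viewed as a metric space whose edges are real segments. Its distance is denoted by $d$. Our first step turns the dual solution into positions in such a tree.

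**Proposition 7.** *For every $U\ge2$ there is a list of $U^2+1$ integer-valued functions on unordered pairs from $[U]$ with the following property. Let $G$ be a graph with $V(G)\subseteq[U]$ that has a perfect matching. Then there are a perfect matching $M$, a function $t$ in the list, a metric tree $T$ with at most $|V(G)|+1$ nodes, nodes $x_v$ of $T$, and numbers $a_v$, such that for every edge $uv$,*
$$a_u+a_v+d(x_u,x_v)\le t_{uv}\iff uv\notin M.$$
*The numbers $a_v$ and the edge lengths are half-integers of absolute value $U^{O(1)}$.*

From this we obtain a local encoding of a perfect matching.

**Proposition 8.** *There is a rule with the following property. Every graph that has at most $n$ vertices, identifiers in $[n^\kappa]$, and a perfect matching has certificates of $5\log\log n+O(1)$ bits such that the rule computes, from the $11$-view of each vertex, its mate in one fixed perfect matching.*

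The lower bound rests on a statement without identifiers. A colored view is *rainbow* if its vertices have distinct colors.

**Proposition 9.** *Let $r\ge1$ and $0\le b\le\frac1{30}\log\Delta-4$. There are integers $k\le\Delta^{O(r)}$ and $N\le2^{2^{\Delta^{O(r)}}}$ such that the following holds for every even $n\ge5N$. There are a connected bipartite $n$-vertex graph $G$ of maximum degree at most $\Delta$ with a perfect matching, a set $W$ of $5N$ vertices, and a coloring $W\to[k]$, with this property.*

*For all certificates of length at most $b$, there is a connected bipartite graph $G'$ on the same vertices, with the same degrees and no perfect matching, such that the $r$-views of each vertex in $G$ and $G'$ are either*

- *identical, or*
- *contained in $W$, rainbow, and isomorphic with respect to roots, colors and certificates.*

We first derive the theorems.

*Proof of Theorem 5.* Let $f(v)$ be the output of the rule of Proposition 8, undefined if the certificates are malformed. The vertex $v$ accepts if $f(v)$ is a neighbor of $v$ and $f(f(v))=v$. This is determined by its $12$-view. If all vertices accept, then $f$ is a perfect matching. Conversely, the certificates of Proposition 8 are accepted. $\square$

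*Proof of Theorem 6.* Suppose that $b\le\frac1{30}\log\Delta-4$ bits suffice, and apply Proposition 9. Choose $k$ disjoint pools of $q$ identifiers. Classify each tuple $(i_1,\dots,i_k)$, with one entry from each pool, by the set of rainbow views that are accepted when color $j$ receives identifier $i_j$.

There are $2^{O(k^2)}$ rainbow views with certificates of length at most $b$, and hence $2^{2^{O(k^2)}}$ classes. Apply Lemma 4 with $h=5N$. It requires only $\log\log\log q=\Delta^{O(r)}$, so the pools fit in $[n]$. We obtain a set of $5N$ identifiers for each color, such that the decision on a rainbow view does not depend on which of them are used.

Give the vertices of $W$ distinct identifiers from the sets of their colors, and distribute the rest of $[n]$ arbitrarily. Some certificates of length at most $b$ make all vertices of $G$ accept. The same certificates make all vertices of the corresponding graph $G'$ accept, a contradiction. $\square$

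## 4 Proof of Proposition 7 *(dual solutions as points in a tree)*

Choose $U^2+1$ independent random functions $c$ from pairs to $[U^2]$. By Theorem 1, a fixed graph with a perfect matching fails to have a unique heaviest one under all of them with probability at most $2^{-U^2-1}$. There are at most $2^{U^2}$ graphs with vertices in $[U]$, so some choice works for all graphs. Fix the lexicographically first such choice. The required list consists of the functions $t=-Uc-1$.

Given $G$, pick $c$ with a unique heaviest perfect matching $M$, and set
$$w_e=\begin{cases}U^4+Uc_e&\text{if }e\in M,\\ U^4+Uc_e+1&\text{otherwise.}\end{cases}$$
The term $U^4$ makes every perfect matching heavier than every imperfect one. A perfect matching other than $M$ loses at least $U$ in the second term and gains at most $U/2$ in the third. So $M$ has maximum weight. Take $y,z,\mathcal B$ from Theorem 2. All these numbers are at most $w(M)=U^{O(1)}$.

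Let $T$ be the inclusion forest of $\mathcal B$ with a root added, where the edge above $B$ has length $z_B/2$. Let $x_v$ be the smallest set containing $v$, or the root if there is none. If $\delta_v$ is the distance from $x_v$ to the root, then
$$\sum_{B\supseteq\{u,v\}}z_B=\delta_u+\delta_v-d(x_u,x_v).$$
Put $a_v=U^4/2-y_v-\delta_v$. The inequality of Theorem 2 becomes $a_u+a_v+d(x_u,x_v)\le U^4-w_{uv}$. Outside $M$, the right side equals $t_{uv}$. On $M$, it equals $t_{uv}+1$ and equality holds. $\square$

## 5 Proof of Proposition 8 *(decoding a matching from a sample)*

Apply Proposition 7 with $U=\lfloor n^\kappa\rfloor$. We first study the order behind its inequalities. We then rank the neighbors of each vertex using a sample, and finally store the sample in the certificates.

### 5.1 Meets of labels

A *label* is a pair $(x,a)\in T\times\mathbb R$. Labels are partially ordered by
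$$(x,a)\preceq(x',a')\iff a+d(x,x')\le a'.$$

**Lemma 10.** *Every finite nonempty family of labels has a greatest lower bound, called its meet. It is also the meet of at most two members, and its point lies on the path between their points.*

*Proof.* Let the labels be $(x_i,a_i)$, and put $g(x)=\min_i\,(a_i-d(x,x_i))$. Then $(x,a)$ is a common lower bound exactly when $a\le g(x)$. Let $p$ maximize $g$, and consider the indices attaining the minimum at $p$. Either one of them has $x_i=p$, or two of them have their points in different components of $T-p$. Otherwise, a small step from $p$ would increase $g$.

Let $I$ consist of this one index or these two indices. For every $x$, the point $p$ lies on the path from $x$ to $x_i$ for some $i\in I$. Since $g$ is $1$-Lipschitz,
$$g(x)\le\min_{i\in I}\,(a_i-d(x,x_i))\le g(p)-d(x,p)\le g(x).$$
So equality holds throughout, and $(p,g(p))$ is the meet of both families. $\square$

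For an edge $uv$ and a label $\mu=(x,a)$, write $\mu^{uv}=(x,t_{uv}-a)$. Labels $\mu$ and $\nu$ *fit on $uv$* if $\nu\preceq\mu^{uv}$. This relation is symmetric, and it is preserved when either label decreases. Write $\lambda(v)=(x_v,a_v)$. By Proposition 7, $\lambda(u)$ and $\lambda(v)$ fit on $uv$ exactly when $uv\notin M$.

### 5.2 Ranking the neighbors

We will publish three kinds of *records*:

- a header, containing $U$ and the position of $t$ in the list;
- a pair record, containing the identifiers of a vertex and its mate;
- a full record of a vertex $w$, containing its pair record, $a_w$, and a distance label of $x_w$.

The distance label [18] lists the $O(\log n)$ centroids above $x_w$ in a centroid decomposition of $T$, with their distances to $x_w$. Two such labels determine the distance between their nodes. Each record has a self-delimiting encoding with at most $R=O(\log^2n)$ bits. Put
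$$\varepsilon=\frac1{13R},\qquad L=\left\lceil\frac{5\ln n}{\varepsilon}\right\rceil .$$

A vertex is *heavy* if its degree exceeds $L$, and *light* otherwise. Choose a maximal set of heavy vertices at pairwise distance at least $3$, and call them *centers*. Each vertex within distance $3$ of a center joins the *cluster* of its nearest center, with ties broken by identifiers. A cluster contains all neighbors of its center, so it has more than $L$ vertices. By maximality, every neighbor of a heavy vertex belongs to a cluster.

Sample each clustered vertex independently with probability $\varepsilon$. For heavy $u$, let $A_u$ be the set of its neighbors other than its mate. Consider the following subsets of $A_u$:

- the set $A_u$ itself;
- for $w,w'\in A_u$, possibly equal, the set of $v\in A_u$ such that $\lambda(v)$ does not fit on $uv$ with the meet of $\lambda(w)^{uw}$ and $\lambda(w')^{uw'}$.

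Over all $u$, there are at most $n^3+n$ such sets. One of size at least $L$ is missed by the sample with probability at most $n^{-5}$. A cluster $C$ contains at least $6\varepsilon|C|$ sampled vertices with probability at most $2^{-6\varepsilon|C|}\le n^{-20}$. Fix a sample for which none of these events occurs.

For heavy $u$, let $h(u)$ be the meet of the labels $\lambda(w)^{uw}$ over all sampled $w\in A_u$. Such $w$ exist, since $|A_u|\ge L$. Call $u$ a *candidate* of its neighbor $v$ if $u$ is light, or if $h(u)$ and $\lambda(v)$ do not fit on $uv$. Let $c_v$ be the number of candidates of $v$.

**Claim 1.** *The mate of $v$ is a candidate of $v$. Every vertex is a candidate of at most $L$ vertices.*

*Proof.* Both statements are clear for light vertices, so let $u$ be heavy. The label $\lambda(u)$ is a lower bound of the labels defining $h(u)$, so $\lambda(u)\preceq h(u)$. Thus, if $h(u)$ fitted with the label of the mate of $u$, so would $\lambda(u)$, which is false.

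By Lemma 10, the vertices of $A_u$ whose labels do not fit with $h(u)$ form one of the sets listed above. By the definition of $h(u)$, this set contains no sampled vertex. So it has fewer than $L$ elements. $\lrcorner$

The *ranking* of $v$ orders its neighbors as follows. The light neighbors come first, by identifier. Then, while heavy neighbors remain, consider the meet of the labels $h(u)^{uv}$ over the remaining ones. Append a set of at most two of them that has the same meet, choosing the first such set by identifiers. The ranking does not use $\lambda(v)$, except through records of sampled vertices.

**Claim 2.** *All candidates of $v$ occur among the first $2c_v$ positions of its ranking.*

*Proof.* A heavy neighbor $u$ is a candidate exactly when $\lambda(v)\not\preceq h(u)^{uv}$. While a candidate remains, $\lambda(v)$ is therefore not below the current meet. So one of the at most two appended vertices is a candidate. $\lrcorner$

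### 5.3 The certificates

Call $v$ *crowded* if $c_v>L/\varepsilon$. A crowded vertex is heavy, so all its candidates are clustered. Each crowded vertex independently sends its pair record to a uniformly random candidate. By Claim 1, each vertex receives at most $\varepsilon$ records in expectation. By the Chernoff bound, we can fix these choices so that every cluster $C$ receives at most $6\varepsilon|C|$ records.

The *board* of $C$ consists of the header, the full records of its sampled vertices, and the pair records it received. Its length is at most $(1+12\varepsilon|C|)R\le|C|$. We store it with one bit per vertex of $C$, in the order of identifiers.

The certificate of $v$ contains this bit, and flags saying whether $v$ is heavy, a center, or crowded. If $v$ is not crowded, it also contains the position of its mate in its ranking. By Claims 1 and 2, this position is at most $2L/\varepsilon=O(\log^5n)$. The total size is $5\log\log n+O(1)$ bits.

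It remains to decode. The clusters that meet the ball of radius $2$ around $v$ have their centers within distance $5$ of $v$, and their members within distance $8$. Membership is determined by balls of radius $3$. So $v$ can read all these boards in its $11$-view.

If $v$ is crowded, it finds its pair record there. If it has no heavy neighbor, its ranking is given by identifiers. Otherwise, it finds the header and the full records of all sampled neighbors of its heavy neighbors. The pairwise distances between their points determine, up to isometry, the subtree of $T$ that they span. By Lemma 10, all meets used in the ranking can be computed in this subtree. Hence $v$ computes its ranking, and then its mate. $\square$

## 6 Proof of Proposition 9 *(hiding a perfect matching)*

Since $b\ge0$, we have $\Delta\ge2^{120}$. Put
$$D=\lfloor\sqrt{\Delta-1}\rfloor,\qquad \ell=2r+2,\qquad k=2\Delta^{\ell+1}.$$
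A vertex will be labeled by one of four kinds, a color in $[k]$, and a certificate of length at most $b$. Let $K$ be the number of ordered pairs of possible values of $\tau_{r+1}$ in such labeled graphs of maximum degree at most $\Delta$. Then $K\ge k$ and $\log K=\Delta^{O(r)}$. Finally, put
$$m=(72KD)^6,\qquad N=m2^{3m},\qquad \sigma=\frac{N}{m2^m}.$$

We construct a family of graphs and find a sufficient condition for fooling the certificates. We then show that there are too few certificate assignments to avoid this condition throughout the family.

### 6.1 The construction

There are $N$ *tails* and $N$ *heads*, each with a binary word as its *address*. Every word $\alpha$ with $1\le|\alpha|\le m$ is the address of $N/(m2^{|\alpha|})$ tails. Every word of length $m$ is the address of $N/2^m$ heads. A head is *below* $\alpha$ if its address extends $\alpha$. A tail with address $\beta1$ is *active*, and $\beta$ is its *node*. The other tails are *passive*.

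The remaining $n-2N$ vertices form a path, the *backbone*. The $i$th tail is joined to the $2i$th backbone vertex. Let $W$ consist of the tails, the heads, and the first $3N$ backbone vertices. The four kinds are active tail, passive tail, head, and backbone vertex.

A *configuration* $\omega$ makes the following choices.

- Each passive tail chooses a head below its address.
- Each active tail, with node $\beta$, has $D$ numbered ports and declares one of them *forward*. It chooses a head below $\beta1$ for this port, and a head below $\beta0$ for each other port.

Joining tails to their chosen heads gives a bipartite multigraph $G(\omega)$. Edges of passive tails and of forward ports are *forward edges*, and the other chosen edges are *decoys*. In a uniformly random configuration, all choices are uniform, and the heads are independent once the forward ports are fixed.

Given a coloring $W\to[k]$, call $\omega$ *nice* if the following hold.

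1. For every tail address $\alpha$ and head address $w$ extending $\alpha$, there are exactly $\sigma$ forward edges between these addresses. For every node $\beta$ and head address $w$ extending $\beta0$, there are exactly $(D-1)\sigma$ decoys between them.
2. The forward edges match the tails bijectively to the heads.
3. $G(\omega)$ has maximum degree at most $\Delta$, and no parallel edges or cycles of length at most $\ell$.
4. Distinct vertices of $W$ at distance at most $\ell$ have different colors.

If $\omega$ is nice, then $G(\omega)$ is connected. It has a perfect matching, since the backbone has an even number of vertices.

**Lemma 11.** *For some coloring, at least a $2^{-10N}$ fraction of the configurations are nice.*

*Proof.* Choose both the configuration and the coloring at random. First reveal the forward ports and the addresses of all chosen heads. Condition 1 asks uniform multinomial distributions to take their most likely values. They have at most $2m2^m$ coordinates in total, so this has probability at least $(DN+1)^{-2m2^m}\ge2^{-N}$.

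Each head address now receives $h=N/2^m$ forward edges and at most $Dh$ decoys. The forward edges go to distinct heads with probability $(h!/h^h)^{2^m}\ge e^{-N}\ge2^{-2N}$. The graph built so far is then a tree.

Reveal the decoys one by one. Forbid the heads that already have $D^2$ decoys, and those within distance $\ell$ of the tail. At the given address, each rule excludes at most $h/D$ heads. There are fewer than $DN/2$ decoys, so all of them avoid forbidden heads with probability at least $(1-2/D)^{DN/2}\ge2^{-2N}$. This gives condition 3.

Finally, reveal the colors one by one. Each avoids a conflict with probability at least $1/2$, so condition 4 holds with probability at least $2^{-5N}$. Multiply these bounds and average over colorings. $\square$

We fix such a coloring from now on.

### 6.2 Crossing two edges

Given certificates $X$ on $W$, compute the values $\tau_j$ in $G(\omega)[W]$. An edge $vz$ from an active tail $v$ to a head $z$ is called *active*. Its *node* is the node of $v$, and its *type* is $(\tau_{r+1}(v),\tau_{r+1}(z))$.

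For nice $\omega$, let $F(\omega,X)$ be the set of pairs $(\theta,\beta)$ such that no decoy of type $\theta$ has both a node that is a proper prefix of $\beta$ and a head below $\beta0$. Here $\theta$ ranges over the $K$ possible types.

**Lemma 12.** *Let $\omega$ be nice. Suppose that an active forward edge has type $\theta$ and node $\beta$, where $(\theta,\beta)\notin F(\omega,X)$. Then a graph $G'$ as in Proposition 9 exists for $G=G(\omega)$ and any certificates extending $X$.*

*Proof.* Let $vz$ be this edge, and let $v'z'$ be a decoy witnessing $(\theta,\beta)\notin F(\omega,X)$. Obtain $G'$ by replacing these two edges with $vz'$ and $v'z$. Since $z,z'$ have the same color, and so do $v,v'$, condition 4 shows that both edges are new. Degrees and bipartiteness are preserved. The graph stays connected through the backbone.

List the forward edges as $v_1z_1,\dots,v_Nz_N$, in lexicographic order of head addresses. Every decoy $v_iz_j$ has $j<i$. Let $v=v_i$. The head $z'$ precedes $z$, as they lie below $\beta0$ and $\beta1$, respectively. If $\beta'$ is the node of $v'$, then $z'$ is below $\beta'0$, so $\beta$ extends $\beta'0$. The forward head of $v'$ is below $\beta'1$, and hence $v'$ comes after $v$.

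In $G'$, therefore, all heads adjacent to $v_1,\dots,v_i$ are among $z_1,\dots,z_{i-1}$. Heads are adjacent only to tails, so a perfect matching would match every tail to a head. Thus $G'$ has none.

A vertex at distance more than $r$ from $\{v,z,v',z'\}$ has an unchanged view. For any other vertex $u$, the ball of radius $r+1$ lies in $W$, in both graphs. By Lemma 3, the labeled trees of non-backtracking walks of length at most $r+1$ from $u$ are the same in $G$ and $G'$. By conditions 3 and 4, these walks end in distinct colors. So they end in distinct vertices in both graphs, and both $r$-views equal this rainbow tree cut at depth $r$. $\square$

### 6.3 Balanced nodes

Let $E$ be a set of active edges. Let $s(\beta)$ count the edges of $E$ with node $\beta$. Let $f(\alpha)$ count the edges of $E$ whose node is a proper prefix of $\alpha$ and whose head is below $\alpha$. Call $\beta$ *balanced for $E$* if $f(\beta0)$ and $f(\beta1)$ are within a factor of $2$ of each other, and both are at least $4s(\beta)$.

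**Lemma 13.** *In a nice configuration, for any set $E$ of active edges, at most $6DNm^{-1/6}$ edges of $E$ have a node that is not balanced for $E$.*

*Proof.* Let $w$ be a uniformly random word of length $m$, and $w_j$ its prefix of length $j$. For $0\le j<m$, let $\varphi_j$ be the number of edges of $E$ with node $w_j$ and head address $w$, divided by $D\sigma m$. Condition 1 gives $0\le\varphi_j\le1/m$. Put
$$\Phi_j=\sum_{i<j}\varphi_i\in[0,1],\qquad g(w_j)=\mathbb E[\Phi_j\mid w_j].$$
For words $\alpha,\beta$ of length $j$, we have
$$f(\alpha)=DN2^{-j}g(\alpha),\qquad s(\beta)=DN2^{-j}\,\mathbb E[\varphi_j\mid w_j=\beta]\le DN2^{-j}/m.$$

Let $\eta=m^{-1/3}$. The average of $g(\beta0)$ and $g(\beta1)$ is at least $g(\beta)$. Suppose that $g(\beta)\ge3\eta$ and $|g(\beta0)-g(\beta1)|\le2\eta$. Then these two values are at least $2\eta$ and within a factor of $2$. Since $\eta m\ge4$, the node $\beta$ is balanced.

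The number of edges whose node violates one of these two inequalities is $DN\sum_j\mathbb E[\varphi_j\mathbf 1\{w_j\text{ violates it}\}]$. We bound this sum for each inequality.

Let $V_j=(g(w_j0)-g(w_j1))^2/4$. This is the conditional variance of $g(w_{j+1})$, so
$$\mathbb E\,g(w_{j+1})^2\ge\mathbb E\,g(w_j)^2+\mathbb EV_j.$$
Hence $\sum_j\mathbb EV_j\le1$. The nodes with $V_j>\eta^2$ therefore contribute at most $1/(m\eta^2)=\eta$.

For the nodes with $g(w_j)<3\eta$, distinguish two cases. The terms with $\Phi_j\le\sqrt\eta$ sum to at most $\sqrt\eta+1/m$ for every $w$. By Markov's inequality conditioned on $w_j$,
$$\Pr[g(w_j)<3\eta\text{ and }\Phi_j>\sqrt\eta\,]\le3\sqrt\eta,$$
so the other terms contribute at most $3\sqrt\eta$. The total is at most $6\sqrt\eta$. $\square$

### 6.4 Counting configurations

Fix certificates $X$ on $W$ and a set $F$ of pairs $(\theta,\beta)$. The following definitions apply to every configuration, nice or not. Write $f_\theta$ for the function $f$ of the set of all active edges of type $\theta$.

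An active tail with node $\beta$ is *regular* if:

- for the type $\theta$ of each of its ports, $\beta$ is balanced for the set of all active edges of type $\theta$;
- exactly one of its ports has a type $\theta$ with $(\theta,\beta)\in F$.

A configuration is *decoded* by $(X,F)$ if no head has two active edges of the same type, at least $N/3$ tails are regular, and at each regular tail the port singled out by $F$ is the forward port.

**Lemma 14.** *At most a $(16/D)^{N/3}$ fraction of the configurations are decoded by $(X,F)$.*

*Proof.* Partition the configurations according to the following data:

- the values of $\tau_{r+2}$ on $W$, and the type of every port;
- the heads chosen by passive tails;
- the forward ports of the active tails that are not regular.

The first item determines how many active edges of each type meet each head. It thus determines $f_\theta(\alpha)$, which is the number of edges of type $\theta$ with head below $\alpha$, minus the number of ports of type $\theta$ whose node extends $\alpha$. So it determines the set $S$ of regular tails.

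Consider a class containing a decoded configuration. All its decoded members have the same forward ports, which we denote by $\pi$. Let $\pi'$ be any choice of forward ports that agrees with $\pi$ outside $S$. It prescribes, for each port with node $\beta$, whether its head is below $\beta0$ or below $\beta1$. Let $s^0_{\theta\beta}$ and $s^1_{\theta\beta}$ count the ports of type $\theta$ and node $\beta$ with each prescription.

A member of the class with forward ports $\pi'$ gives, for each $\theta$, a bijection from the ports of type $\theta$ to the heads that have an edge of type $\theta$, obeying these prescriptions. By Lemma 3(2), every such family of bijections gives a member of the class.

We count these families by processing nodes in order of decreasing length. When we reach $\beta$, exactly $f_\theta(\beta i)$ of the relevant heads below $\beta i$ are still free. So their number is
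$$Z(\pi')=\prod_{\theta,\beta}\big(f_\theta(\beta0)\big)_{s^0_{\theta\beta}}\,\big(f_\theta(\beta1)\big)_{s^1_{\theta\beta}}.$$

Changing one prescription from $i$ to $1-i$ multiplies this product by
$$\frac{f_\theta(\beta(1-i))-s^{1-i}_{\theta\beta}}{f_\theta(\beta i)-s^i_{\theta\beta}+1}.$$
At a balanced node, this ratio is at least $1/4$, whatever the current prescriptions are. Changing the forward port of a regular tail changes two prescriptions. Hence $Z(\pi')\ge16^{-|S|}Z(\pi)$ for each of the $D^{|S|}$ choices of $\pi'$. The decoded members therefore form at most a $(16/D)^{|S|}$ fraction of the class. $\square$

*Proof of Proposition 9.* Suppose that for every nice $\omega$, some certificates admit no graph $G'$. Let $X$ be their restriction to $W$, and let $F=F(\omega,X)$. We claim that $(X,F)$ decodes $\omega$.

By condition 4, no head has two active edges of the same type. By Lemma 12, the type and node of every active forward edge form a pair in $F$.

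For each type $\theta$, apply Lemma 13 to the set of all active edges of type $\theta$, and to the set of decoys of type $\theta$. In total, at most $12KDNm^{-1/6}=N/6$ edges are exceptional. So at least $N/3$ of the $N/2$ active tails have no exceptional edge.

Consider a decoy of such a tail, with type $\theta$ and node $\beta$. For the set of decoys of type $\theta$, we have $f(\beta0)\ge4s(\beta)>s(\beta)$. Thus some decoy of type $\theta$ with head below $\beta0$ has a node that is a proper prefix of $\beta$. This means that $(\theta,\beta)\notin F$. So the tail is regular and $F$ singles out its forward port, which proves the claim.

There are at most $2^{5(b+1)N}$ choices of $X$, and at most $2^{K2^m}\le2^N$ choices of $F$. Lemmas 11 and 14 give
$$2^{-10N}\le2^{(5b+6)N}\,(16/D)^{N/3},$$
that is, $b\ge(\log D-52)/15$. Since $\log D\ge\frac12\log\Delta-1$, this contradicts $b\le\frac1{30}\log\Delta-4$. $\square$

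## 7 Conclusion

In terms of the degree, pointing to the mate is an optimal way to certify a perfect matching, whatever the radius and even with identifiers. In terms of the number of vertices, it can be improved exponentially.

Proposition 8 also applies outside certification. By marking the vertices covered by a maximum matching and applying it to the subgraph they induce, we see that every graph has $O(\log\log n)$-bit advice from which a maximum matching can be computed in constantly many rounds.

Our lower bound in terms of $n$ falls short of the upper bound by two logarithms. One is lost in Lemma 4, and the other in taking more scales than there are types. We also do not know the least radius at which $O(\log\log n)$ bits suffice.

## A Proof of Lemma 4

Take a class of density at least $1/P$. In each coordinate, choose $h$ independent uniform elements of $[q]$. Applying Jensen's inequality once for each coordinate shows that all $h^k$ resulting tuples lie in the class with probability at least $P^{-h^k}$. The probability that an element repeats within some coordinate is at most $k\binom h2/q<P^{-h^k}$. Hence some choice has no repetition and lies entirely in the class. $\square$
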